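\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tM}{\widetilde{M}}\newcommand{\tC}{\widetilde{C}}\newcommand{\oU}{\overline{U}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\inj}{\operatorname{inj}}\newcommand{\ev}{\operatorname{ev}}

\title{\textbf{Closed geodesics on manifolds with locally convex ends}}
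\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a complete Riemannian manifold of dimension $n\geq 2$ which contains a non-empty, bounded, concave open set. Chambers, Liokumovich, Nabutovsky and Rotman conjectured that $M$ has a closed geodesic. We prove the conjecture for $n=3$. In every dimension, we prove it if $M$ is not aspherical, if $\pi_1(M)$ is acylindrically hyperbolic, or if one of the ends is a cusp. We assume nothing about the number of ends or the regularity of the concave set. These results follow from a structure theorem for possible counterexamples, which strengthens a theorem of Dey. The conjecture remains open for a restricted class of aspherical manifolds of dimension at least four, of which we know no example.
\end{abstract}

\section{Introduction}

Every closed Riemannian manifold has a closed geodesic, by the work of Birkhoff \cite{Bir} and Lyusternik--Fet \cite{LF}. (In this paper, closed geodesics are non-constant and manifolds are connected.) On a non-compact manifold the variational proof breaks down, because loops may slide off to infinity as they are shortened. Existence has been proved for complete surfaces of finite area by Thorbergsson \cite{Tho} and Bangert \cite{Ban}. In higher dimensions, Benci--Giannoni \cite{BG} and Asselle--Mazzucchelli \cite{AM} proved existence under assumptions on the geometry at infinity and on the homology of the free loop space.

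Chambers, Liokumovich, Nabutovsky and Rotman \cite{CLNR} considered manifolds with locally convex ends, that is, manifolds containing a bounded concave set in the sense of Definition \ref{d.core}. They found a geodesic flower on every such manifold, and Beach \cite{Bea} bounded its length when the volume is finite. Conjecture 1.1 of \cite{CLNR} asserts that there is also a closed geodesic. For surfaces this follows from \cite{Tho,Ban}.

The closest earlier work in higher dimensions is due to Dey \cite{Dey}. He assumes that the concave set $U$ is connected, has $C^0$ boundary and has connected complement. He shows that if there is no closed geodesic, then $(M,M\setminus U)$ satisfies a condition $(*)$: the set $\pi_1(M,M\setminus U)$ is non-trivial, and the inclusion of free loop spaces $\La(M\setminus U)\to\La M$ is bijective on path-components and is a weak equivalence on each component of non-contractible loops. This gives a closed geodesic when, for instance, $\pi_1(M)$ is finite or Abelian. Manifolds with several ends, even $S^2\times\mathbb{R}$, are not covered. In this paper we remove the assumptions on $U$ and replace $(*)$ by a much more restrictive condition, which cannot hold in dimension three.

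\begin{defn}\label{d.core}
Let $M$ be a complete Riemannian manifold. As in \cite{Dey}, an open set $U\subset M$ is \emph{concave} if, for some $\de>0$, any two points of $M\setminus U$ at distance at most $\de$ are joined by a minimizing geodesic lying in $M\setminus U$. A \emph{core} is a non-empty, bounded, concave open set $U$ such that all components of $M\setminus U$ are unbounded.

A component $C'$ of $M\setminus U$ is a \emph{cusp} if there is a $\pi_1$-surjective map from a finite connected graph to $C'$ which is homotopic in $C'$ to maps of arbitrarily small total length.
\end{defn}

In a non-compact manifold, every non-empty bounded concave open set is contained in a core (Lemma \ref{l.basic}). An example of a cusp is a warped product $(\Sigma\times[0,\infty),\,dt^2+f(t)^2g_\Sigma)$ with $\Sigma$ closed and $\inf f=0$.

Let $U$ be a core of a non-compact manifold $M$, and let $C_1,\dots,C_l$ be the components of $C=M\setminus U$. The group $G=\pi_1(M)$ acts on the universal cover $\tM$, and hence on the set $X$ of components of the preimage $\tC$ of $C$. For $A\in X$, let $G_A$ be its stabilizer and $d_A$ its intrinsic metric. Choose $A_i\in X$ lying over $C_i$. We say that $(M,U)$ satisfies \emph{condition $(**)$} if the following hold.
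\begin{itemize}
\item[(a)] All homotopy groups of $\tM$ and of each $A\in X$ vanish. Equivalently, $M$ and the $C_i$ are aspherical and the maps $\pi_1(C_i)\to\pi_1(M)$ are injective.
\item[(b)] Every $g\in G\setminus\{1\}$ preserves exactly one member of $X$, and no member of $X$ is preserved by all of $G$.
\item[(c)] Each $G_A$ is infinite and finitely generated, and its orbit maps into $(A,d_A)$ are quasi-isometric embeddings.
\item[(d)] $G$ is finitely generated, and there is a constant $K$ such that every $g\in G$ is conjugate to an element $h$ of some $G_{A_i}$ with $|h|_{G_{A_i}}\leq K|g|_G$. Here $|\cdot|$ denotes word length with respect to fixed finite generating sets.
\end{itemize}

\begin{thm}\label{thm}
Let $M$ be a complete non-compact Riemannian manifold of dimension $n\geq2$, and let $U$ be a core of $M$. Then either some closed geodesic of $M$ meets $\oU$, or $(M,U)$ satisfies condition $(**)$.
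\end{thm}

From this we deduce the following existence theorem.

\begin{thm}\label{thm.main}
Let $M$ be a complete non-compact Riemannian manifold of dimension $n\geq2$, and let $U$ be a core of $M$. Then $M$ has a closed geodesic which meets $\oU$ in each of the following cases.
\begin{itemize}
\item[(i)] $n\leq 3$.
\item[(ii)] $M$, or some component of $M\setminus U$, is not aspherical.
\item[(iii)] $\pi_1(M)$ is trivial, or has torsion, or is not finitely generated.
\item[(iv)] $\pi_1(M)$ has a non-trivial normal subgroup with non-trivial centralizer.
\item[(v)] $\pi_1(M)$ is acylindrically hyperbolic.
\item[(vi)] Some component of $M\setminus U$ is a cusp.
\end{itemize}
In particular, \cite[Conjecture 1.1]{CLNR} holds for all $3$-manifolds and for all non-aspherical manifolds.
\end{thm}

Cases (iii) and (iv) include all virtually solvable groups and all non-trivial direct products. Case (v) includes all non-elementary hyperbolic and relatively hyperbolic groups \cite{Osin}. In case (vi) the hypothesis concerns a single end, and $\pi_1(M)$ is arbitrary.

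\begin{rmk}\label{r.open}
If $C$ is connected, (b) says that $\pi_1(C)$ is a proper malnormal subgroup of $G$ whose conjugates cover $G$. This part of $(**)$ is in essence contained in \cite{Dey}. The path-components of the free loop space of an aspherical space are aspherical, and their fundamental groups are the centralizers in the fundamental group. Hence (a) and (b) imply $(*)$, and Theorem \ref{thm} contains the main theorem of \cite{Dey}.

We do not prove the whole conjecture. What remains is the case where $n\geq4$ and $(**)$ holds, and we do not know whether such a pair $(M,U)$ exists. Under (a) and (b), every compact family of loops can be deformed into the loops in $C$ and the constant loops for purely topological reasons. So a min-max argument over homotopically non-trivial families gives nothing further in that case.
\end{rmk}

We now outline the proofs. Assume that no closed geodesic meets $\oU$. The first step follows the strategy of \cite{Dey}: curve shortening pushes every compact family of loops into $\La C\cup M$. We then lift this deformation to $\tM$ and apply it to the contractible loops as well. The result is that, modulo constant loops, the homology of $\La\tM$ is the direct sum of the homologies of the spaces $\La A$, $A\in X$. If two members of $X$ had non-trivial homology over the same field, concatenating loops from the two would give a class outside this sum. This leads to (a) and (b). Mixed classes of this kind are familiar from the loop homology of connected sums; see \cite{Lam}.

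Property (c) comes from a local minimization. By (b), two different members $A,A'\in X$ are close to each other only in a bounded region. We consider curves which cross from $A$ to $A'$ in this region and then make an excursion in $A'$. If $G_A$ were distorted in $A$, then for some excursion the shortest such curve would cross in the interior of the region, and it would project to a closed geodesic. Property (d) follows from (c). Finally, we show that (b) and (d) cannot both hold in an acylindrically hyperbolic group. For $3$-manifold groups, a theorem of Minasyan and Osin \cite{MO} then leaves no possibility.

\section{Notations and Preliminaries}

\subsection{Notations}
\begin{itemize}
\item $I=[0,1]$ and $S^1=I/\partial I$.
\item $\La Y$ : the space of continuous loops in $Y$, with the compact-open topology. We identify $Y$ with the set of constant loops.
\item $\Om_pY$ : the space of loops based at $p$.
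\item $\bfe:\La Y\to Y$ and $\ev:\La Y\times S^1\to Y$ : the maps $\bfe(\ga)=\ga(0)$ and $\ev(\ga,s)=\ga(s)$.
\item $\ell(\ga)$ : the length of $\ga$.
\item $\inj(p)$ : the injectivity radius at $p$. It is continuous on a complete manifold.
\item $[p,q]_t=\exp_p(t\exp_p^{-1}q)$, for $d(p,q)<\inj(p)$ and $t\in I$.
\end{itemize}

\subsection{Concave sets}
In the rest of this section, $M$ is complete and non-compact, of dimension $n\geq2$.

\begin{lem}\label{l.basic}
Let $U\subset M$ be non-empty, bounded, concave and open, and let $C=M\setminus U$. There is $\de>0$ such that
\begin{equation}\label{e.conv}
\text{every geodesic segment of length at most $\de$ with endpoints in $C$ lies in $C$.}
\end{equation}
The set $C$ is locally contractible. It has finitely many components, and each of them meets $\oU$. The union of $U$ and the bounded components of $C$ is a core.
\end{lem}

\begin{proof}
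Take $\de<1$ smaller than the constant in Definition \ref{d.core} and smaller than the injectivity radius on the closed $1$-neighbourhood of $U$. A geodesic segment of length at most $\de$ which meets $U$ is then the only minimizing geodesic between its endpoints. So its endpoints cannot both lie in $C$, which proves \eqref{e.conv}.

By \eqref{e.conv}, the intersection of $C$ with a small ball centred at a point of $C$ is star-shaped, and distinct components of $C$ are at distance at least $\de$. A component disjoint from $\oU$ would be open and closed in $M$. Thus every component meets the compact set $\oU$, and there are finitely many. Deleting some components of $C$ preserves \eqref{e.conv}, which gives the last statement.
\end{proof}

From now on, $U$ is a core and $\de$ is as in \eqref{e.conv}. Property \eqref{e.conv} passes to every Riemannian cover of $M$, and we shall use the following consequences in $\tM$.

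A bounded subset of $\tM$ meets only finitely many members of $X$. Each $A\in X$ is a regular cover of some $C_i$, with deck group $G_A$. The metric $d_A$ agrees with $d$ on pairs of points at distance at most $\de$. Hence $(A,d_A)$ is a proper geodesic space, and its shortest paths are geodesics of $\tM$. The topological boundary $\partial A$ is the preimage in $A$ of the non-empty compact set $C_i\cap\oU$. So $G_A$ acts cocompactly on $\partial A$.

\begin{lem}\label{l.hom}
$H_n(M,C;\Z_2)\neq0$, and $H_{n-1}(C_i;\Z_2)\neq0$ for every $i$.
\end{lem}

\begin{proof}
We use $\Z_2$ coefficients. If $B\subset M$ is closed, a class in $H_n(M,B)$ has a local degree in $H_n(M,M\setminus\{p\})=\Z_2$ at each $p\notin B$. This degree is locally constant on $M\setminus B$ and vanishes outside a compact set. By \cite[Lemma 3.27]{Hat}, applied to $\oU$, there is $\mu\in H_n(M,C)$ of degree $1$ at all points of $U$. In particular $\mu\neq0$.

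Suppose that $H_{n-1}(C_i)=0$. By the exact sequence of the triple $(M,C,C\setminus C_i)$, $\mu$ is the image of a class $\nu\in H_n(M,C\setminus C_i)$. The degree of $\nu$ is defined on the open set $U\cup C_i$. It vanishes on $C_i$, which is connected and unbounded. As $C_i$ meets $\oU$, it also vanishes at some point of $U$. This is a contradiction.
\end{proof}

\subsection{The Birkhoff curve shortening map}
The next proposition is a form of the deformation in \cite[Section 4]{Dey}. We prove it with Birkhoff's midpoint process, which needs no regularity of $\partial U$.

\begin{pro}\label{p.def}
Suppose that no closed geodesic meets $\oU$. Let $Q$ be a compact metric space and let $F:Q\to\La M$ be continuous. Then there is a homotopy $F_t$, with $F_0=F$, such that for every $v\in Q$:
\begin{itemize}
\item[(1)] if $F(v)\in\La C$, then $F_t(v)\in\La C$ for all $t$;
\item[(2)] if $F(v)$ is constant, then $F_t(v)=F(v)$ for all $t$;
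\item[(3)] $F_1(v)$ lies in $\La C$ or is constant.
\end{itemize}
\end{pro}

\begin{proof}
We concatenate three homotopies. Each of them fixes constant loops, and each preserves $\La C$ by \eqref{e.conv}.

\smallskip\noindent\textbf{Part 1.} Choose $r_0\leq\de$ smaller than the injectivity radius on the union of the loops $F(v)$. Choose $k_0\geq3$ so that all arcs $F(v)([j/k_0,(j+1)/k_0])$ have diameter at most $r_0/2$. Let $F'(v)$ be the geodesic polygon with vertices $F(v)(j/k_0)$. The loops $s\mapsto[F(v)(s),F'(v)(s)]_t$ form a homotopy from $F$ to $F'$.

Put $L=k_0r_0$. Let $W$ be a compact set containing all the loops $F'(v)$ and the closed $(2L+1)$-neighbourhood of $U$. Choose a multiple $k$ of $k_0$ so that $r=L/k$ is smaller than $\de$ and than the injectivity radius on $W$. Let
\[
\cP=\{x=(x_j)_{j\in\Z/k}\in W^k:\ d_j(x):=d(x_j,x_{j+1})\leq r\text{ for all }j\},\qquad \cE(x)=\sum_j d_j(x)^2 .
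\]
The set $\cP$ is compact. Each $x\in\cP$ defines a geodesic polygon $\ga_x\in\La M$, which depends continuously on $x$ and has length at most $L$. After subdividing edges, we have $F'(v)=\ga_{x(v)}$ for a continuous map $v\mapsto x(v)\in\cP$.

\smallskip\noindent\textbf{Part 2.} Define $P_t(x)_j=[x_j,x_{j+1}]_{t/2}$ for $t\in I$. The triangle inequality gives
\begin{equation}\label{e.tri}
d_j(P_t(x))\leq(1-t/2)\,d_j(x)+(t/2)\,d_{j+1}(x).
\end{equation}
Hence $\cE(P_t(x))\leq\cE(x)$. If $\cE(P_1(x))=\cE(x)>0$, then all the $d_j(x)$ are equal and equality holds in \eqref{e.tri} for $t=1$. In that case $\ga_x$ has no corners, so it is a closed geodesic.

Let $\chi:\cP\to I$ be continuous, equal to $1$ if $d(x_0,U)\leq L$ and to $0$ if $d(x_0,U)\geq L+1$. If $\chi(x)>0$, then $\ga_x$ lies in $W$. Together with \eqref{e.tri}, this shows that $x\mapsto P_{t\chi(x)}(x)$ is a homotopy of maps $\cP\to\cP$. It goes from the identity to a map $\Psi$ with $\cE\circ\Psi\leq\cE$.

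Fix $\ve>0$ with $2\ve k<r^2$. The set $\mathcal B$ of $x\in\cP$ such that $\cE(x)\geq\ve$ and $\ga_x$ meets $\oU$ is compact. On $\mathcal B$ we have $\chi=1$, and so $\cE\circ\Psi<\cE$ by our assumption. Thus $\cE\circ\Psi\leq\cE-\eta$ on $\mathcal B$, for some $\eta>0$. Take an integer $m>kr^2/\eta$. If $\ga_{\Psi^m(x)}$ meets $U$, then so does $\ga_{\Psi^j(x)}$ for every $j\leq m$, because $\Psi$ preserves polygons in $C$. The points $\Psi^j(x)$, $0\leq j\leq m$, cannot all lie in $\mathcal B$, since $\cE\leq kr^2$. Therefore each $y=\Psi^m(x(v))$ satisfies
\begin{equation}\label{e.alt}
\ga_y\in\La C\qquad\text{or}\qquad\cE(y)<\ve .
\end{equation}

\smallskip\noindent\textbf{Part 3.} Let $\theta:\mathbb R\to I$ be continuous, equal to $1$ on $(-\infty,\ve]$ and to $0$ on $[2\ve,\infty)$. If $\cE(y)\leq2\ve$, then $\ell(\ga_y)\leq\sqrt{2\ve k}<r$, and we deform $\ga_y$ through the loops
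\[
s\mapsto[y_0,\ga_y(s)]_{1-t\theta(\cE(y))}.
\]
If $\cE(y)\geq2\ve$, we leave $\ga_y$ fixed. By \eqref{e.alt}, the resulting family satisfies (3).
\end{proof}

\section{Relative homology groups of the free loop space}

In this section, homology and cohomology have coefficients in a field $\F$. A space is \emph{acyclic} if its reduced homology vanishes. For a pair $(Y,A)$, let
\[
\cH_j(Y,A)=\ker\big(\bfe_*:H_j(\La Y,\La A)\to H_j(Y,A)\big),\qquad\cH_j(Y)=\cH_j(Y,\emptyset).
\]
The inclusion of the constant loops is a section of $\bfe$. So there is a natural splitting $H_j(\La Y,\La A)=H_j(Y,A)\oplus\cH_j(Y,A)$. It follows that $\cH_j(Y)\cong\cH_j(Y,\{p\})\cong H_j(\La Y,Y)$, and that there is a long exact sequence
\begin{equation}\label{e.les}
\cdots\to\cH_j(A)\to\cH_j(Y)\to\cH_j(Y,A)\to\cH_{j-1}(A)\to\cdots.
\end{equation}
We also have the natural map
\[
\sigma:H_j(\La Y,\La A)\to H_{j+1}(Y,A),\qquad\sigma(z)=\ev_*(z\times[S^1]).
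\]
It vanishes on classes of constant loops. The next lemma is a relative form of the classical homology suspension theorem.

\begin{lem}\label{l.susp}
Let $A\subset Y$ be simply connected spaces, let $p\in A$ and let $m\geq2$. The following conditions are equivalent:
\[
H_j(Y,A)=0\ \text{ for }j<m;\qquad\qquad\cH_j(Y,A)=0\ \text{ for }j<m-1.
\]
If they hold, then both of the maps
\[
H_{m-1}(\Om_pY,\Om_pA)\longrightarrow H_{m-1}(\La Y,\La A)=\cH_{m-1}(Y,A)\stackrel{\sigma}{\longrightarrow}H_m(Y,A)
\]
are isomorphisms.
\end{lem}

\begin{proof}
Assume the first condition. We use two direct consequences of the relative Serre spectral sequences \cite[Chapter 9]{Spa}.
\begin{itemize}
\item[(S1)] Let $E\to Y$ be a fibration with path-connected fibre, and let $E_A$ be the preimage of $A$. Then $H_j(E,E_A)\to H_j(Y,A)$ is an isomorphism for $j\leq m$.
\item[(S2)] Let $(E,E')\to A$ be a pair of fibrations with fibre $(V,V')$. Then $H_j(V,V')=0$ for $j<k$ if and only if $H_j(E,E')=0$ for $j<k$. In that case $H_k(V,V')\to H_k(E,E')$ is an isomorphism.
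\end{itemize}
Let $PY$ and $PA$ be the contractible spaces of paths starting at $p$, and let $P'\subset PY$ consist of the paths ending in $A$. Consider the maps
\[
H_j(\Om_pY,\Om_pA)\longrightarrow H_j(P',PA)\xleftarrow[\cong]{\ \partial\ }H_{j+1}(PY,P')\longrightarrow H_{j+1}(Y,A).
\]
By (S1), the last map is an isomorphism for $j\leq m-1$. By (S2), it follows that $H_j(\Om_pY,\Om_pA)=0$ for $j<m-1$, and that the first map is an isomorphism for $j=m-1$. Up to sign, the composite is the restriction of $\sigma$ to based loops. Indeed, let $z$ be a relative cycle. The map sending $(\ga,t)$ to the path $s\mapsto\ga(ts)$ takes $z\times I$ to a chain in $PY$. This chain has boundary $\pm z$ modulo $PA$, and it projects to $\ev_*(z\times[S^1])$.

Now let $E=\bfe^{-1}(A)\subset\La Y$. By (S2), $H_j(\Om_pY,\Om_pA)\to H_j(E,\La A)$ is an isomorphism for $j\leq m-1$. By (S1), $H_j(\La Y,E)=0$ for $j<m$ and $H_m(\La Y,E)\cong H_m(Y,A)$. Since $\bfe$ has a section, $H_m(\La Y,\La A)\to H_m(\La Y,E)$ is surjective. The exact sequence of the triple $(\La Y,E,\La A)$ now shows that $H_j(E,\La A)\to H_j(\La Y,\La A)$ is an isomorphism for $j\leq m-1$. This proves the second condition and the last assertion.

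Conversely, suppose that the first condition fails, and let $m'<m$ be least with $H_{m'}(Y,A)\neq0$. Then $m'\geq2$, and $\cH_{m'-1}(Y,A)\neq0$ by what we have just proved. So the second condition fails.
\end{proof}

\begin{pro}\label{p.one}
Let $Y$ be simply connected, and let $X$ be a family of simply connected subspaces of $Y$. Suppose that the inclusions induce an isomorphism
\begin{equation}\label{e.sum}
\bigoplus_{A\in X}\cH_*(A)\longrightarrow\cH_*(Y).
\end{equation}
Then at most one member of $X$ is not acyclic. Moreover, if $A\in X$ and all the other members of $X$ are acyclic, then $H_*(Y,A)=0$.
\end{pro}

\begin{proof}
By \eqref{e.les} and \eqref{e.sum}, for each $A\in X$ the inclusions induce an isomorphism
\begin{equation}\label{e.sum2}
\bigoplus_{A'\neq A}\cH_*(A')\longrightarrow\cH_*(Y,A).
\end{equation}
By Lemma \ref{l.susp}, $\cH_*(A')=0$ if $A'$ is acyclic, and $\cH_*(Y,A)=0$ implies $H_*(Y,A)=0$. This gives the second assertion.

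For the first, suppose that at least two members of $X$ are not acyclic. Let $a$ be the least degree in which some member has non-zero reduced homology, and let $A$ be such a member. Let $b$ be the least degree in which some member other than $A$ has non-zero reduced homology, and let $B\neq A$ be such a member. Then $2\leq a\leq b<\infty$. By Lemma \ref{l.susp} and the naturality of $\sigma$, \eqref{e.sum} and \eqref{e.sum2} give isomorphisms
\[
\bigoplus_{A'\in X}H_a(A')\cong H_a(Y),\qquad\bigoplus_{A'\neq A}H_b(A')\cong H_b(Y,A).
\]
So there are classes $u\in H^a(Y)$ and $v\in H^b(Y)$ with
\[
u|_A\neq0,\qquad u|_{A'}=0\ \text{ for all }A'\neq A,\qquad v|_A=0,\qquad v|_B\neq0 .
\]
Define $\hat u\in H^{a-1}(\La Y)$ by $\langle\hat u,z\rangle=\langle u,\sigma(z)\rangle$, and define $\hat v\in H^{b-1}(\La Y)$ in the same way. The class $\hat u$ vanishes on the constant loops and on $\La A'$ for all $A'\neq A$, while $\hat v$ vanishes on $\La A$. Thus $\hat u\smile\hat v$ vanishes on the constant loops and on $\La A'$ for every $A'\in X$. By \eqref{e.sum}, these subspaces carry all the homology of $\La Y$. Hence
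\begin{equation}\label{e.cup}
\hat u\smile\hat v=0 .
\end{equation}

Choose $p\in A$, $q\in B$ and a path $\tau$ from $p$ to $q$. Define
\[
\mu:\Om_pA\times\Om_qB\to\La Y,\qquad\mu(\alpha,\beta)=\alpha\cdot\tau\cdot\beta\cdot\tau^{-1}.
\]
The map $\ev\circ(\mu\times\mathrm{id})$ factors through $\Om_pA\times\Om_qB\times\Theta$, where $\Theta$ consists of two circles joined by an arc. The class $[S^1]$ goes to the sum of the two circles. Therefore
\[
\sigma(\mu_*z)=\sigma(\mathrm{pr}_{1*}z)+\sigma(\mathrm{pr}_{2*}z)\quad\text{in }H_*(Y).
\]
As $u|_B=0$ and $v|_A=0$, we get $\mu^*\hat u=\hat u|_{\Om_pA}\times1$ and $\mu^*\hat v=1\times\hat v|_{\Om_qB}$. By Lemma \ref{l.susp} for the pairs $(A,\{p\})$ and $(B,\{q\})$, both $\hat u|_{\Om_pA}$ and $\hat v|_{\Om_qB}$ are non-zero. Their cross product is $\mu^*(\hat u\smile\hat v)$, and it is non-zero by the K\"unneth theorem. This contradicts \eqref{e.cup}.
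\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm}]
We assume that no closed geodesic meets $\oU$, and we verify $(**)$ in five parts.

\smallskip\noindent\textbf{Part 1.} We show that each $g\neq1$ preserves exactly one member of $X$, and that each $A\in X$ is simply connected.

For $g\in G$, let $\La_g$ be the space of paths $\alpha:I\to\tM$ with $\alpha(1)=g\alpha(0)$. It is path-connected, because $\tM$ is simply connected. Project a compact family in $\La_g$ to $\La M$, apply Proposition \ref{p.def}, and lift the homotopy. This deforms the family within $\La_g$ until each path lies in $\tC$ or is constant. During the deformation, constant paths are fixed, and a path lying in some $A\in X$ stays in $A$.

Let $g\neq1$. Then $\La_g$ contains no constant path. Deforming one element of $\La_g$, we obtain an element lying in some $A\in X$, and then $gA=A$. Suppose that also $gB=B$, where $B\in X$. Join an element of $\La_g$ lying in $A$ to one lying in $B$ by a path in $\La_g$, and deform this one-parameter family. The initial points of the deformed family trace a path in $\tC$ from $A$ to $B$. So $A=B$.

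Now take a loop in some $A\in X$ and join it to a constant loop by a path in $\La_1=\La\tM$. After deformation we have a path of loops $\alpha_s$, each constant or contained in $\tC$. The loop $\alpha_0$ is homotopic in $A$ to the given loop, and $\alpha_1$ is constant. Let $s_0$ be the least parameter for which $\alpha_{s_0}$ is constant. Since $\tC$ is closed, $\alpha_s$ lies in $\tC$, and hence in $A$, for all $s\leq s_0$. So the given loop is contractible in $A$.

\smallskip\noindent\textbf{Part 2.} We show that \eqref{e.sum} is an isomorphism for $Y=\tM$, over every field.

Let $\cZ=\La\tC\cup\tM\subset\La\tM$. Every class in $H_*(\La\tM,\cZ)$ comes from a pair of finite complexes. The deformation of Part 1 then shows that $H_*(\La\tM,\cZ)=0$. Let $T\subset\La\tM$ be the open set of loops $\ga$ which lie in the open ball of radius $\min\{\de,\inj(\ga(0))\}$ about $\ga(0)$. Contracting each such loop radially to $\ga(0)$ gives a deformation retraction of $T\cap\cZ$ onto $\tM$, and of $T\cap\La\tC$ onto $\tC$. The interiors of $T\cap\cZ$ and $\La\tC$ relative to $\cZ$ cover $\cZ$. By excision,
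\[
H_*(\La\tC,\tC)\cong H_*(\La\tC,T\cap\La\tC)\cong H_*(\cZ,T\cap\cZ)\cong H_*(\cZ,\tM)\cong H_*(\La\tM,\tM).
\]
The first group is $\bigoplus_{A\in X}\cH_*(A)$, and the last is $\cH_*(\tM)$. So Proposition \ref{p.one} applies.

\smallskip\noindent\textbf{Part 3.} We complete the proof of (a) and (b). Suppose that $G$ preserves some $A\in X$.

If $X=\{A\}$, Proposition \ref{p.one} gives $H_*(\tM,\tC;\Z_2)=0$. The singular chain complex of $(\tM,\tC)$ is then a non-negatively graded exact complex of free $\Z_2[G]$-modules, so it is contractible. Taking coinvariants gives $H_*(M,C;\Z_2)=0$, contrary to Lemma \ref{l.hom}.

Otherwise, choose $B\in X$ with $B\neq A$. By Part 1, $G_B$ is trivial, so $B$ is homeomorphic to a component of $C$. By Lemma \ref{l.hom}, $B$ is not $\Z_2$-acyclic. By Proposition \ref{p.one}, it is the only such member of $X$, so it is preserved by $G$. Hence $G=G_B$ is trivial. But then $A$ is also homeomorphic to a component of $C$, and so it is not $\Z_2$-acyclic either. This contradiction proves (b).

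Now let $\F$ be any field. A member of $X$ which is not $\F$-acyclic would be unique, and hence preserved by $G$. So all members of $X$ are $\F$-acyclic, and by Proposition \ref{p.one} so is $\tM$. Taking $\F=\mathbb Q$ and $\F=\Z_p$ for all primes $p$, we see that these simply connected spaces have trivial reduced integral homology \cite[Corollary 3A.7]{Hat}. The Hurewicz theorem gives (a).

Since $M$ is a finite-dimensional aspherical manifold, $G$ is torsion-free \cite[Proposition 2.45]{Hat}. Each $G_A$ is non-trivial, because $A$ is $\Z_2$-acyclic and $A/G_A$ is not. So each $G_A$ is infinite.

\smallskip\noindent\textbf{Part 4.} We prove (c). Fix $A\in X$ and $o\in\partial A$. Write $H=G_A$, and $\|h\|=d_A(o,ho)$ for $h\in H$. Choose $\rho>0$ so that every point of $\partial A$ is within $d_A$-distance $\rho$ of the orbit $Ho$. By (b), there is $g\in G$ with $A':=gA\neq A$. Put
\[
D=d(o,go)+2\rho+1,\qquad\mathcal D=\{(p,q)\in\partial A\times\partial A':\ d(p,q)\leq D\}.
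\]

The set $\mathcal D$ is compact. To see this, let $(p,q)\in\mathcal D$ and choose $h\in H$ with $d_A(p,ho)\leq\rho$. Then $h^{-1}A'$ meets the closed ball of radius $\rho+D$ about $o$, and only finitely many members of $X$ meet this ball. By (b), the map $h\mapsto h^{-1}A'$ is injective on $H$. So there are only finitely many possibilities for $h$, and the closed set $\mathcal D$ is bounded.

It follows that there is a finite set $S_0\subset H$ such that, for all $(p,q)\in\mathcal D$, both $p$ and $g^{-1}q$ are within $d_A$-distance $\rho$ of $S_0o$.

\begin{clm}\label{c.desc}
For every $h\in H$ there are $a,b\in S_0$ with $\|a^{-1}hb\|\leq\max\{\|h\|-1,\,2\rho\}$.
\end{clm}

To prove the claim, let $w=gh$, so that $wA=A'$. Define a continuous function on $\mathcal D$ by
\[
\Phi(p,q)=d(p,q)+d_{A'}(q,wp)=d(p,q)+d_A(w^{-1}q,p).
\]
Among the minimizers of $\Phi$, choose one, $(p,q)$, with $d(p,q)$ as small as possible. Comparison with $(o,go)$ gives
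\begin{equation}\label{e.min}
\Phi(p,q)\leq d(o,go)+\|h\|.
\end{equation}
Choose $a,b\in S_0$ with $d_A(ao,g^{-1}q)\leq\rho$ and $d_A(bo,p)\leq\rho$. Then
\begin{equation}\label{e.ab}
\|a^{-1}hb\|=d_A(ao,hbo)\leq2\rho+d_{A'}(q,wp).
\end{equation}
If $d(p,q)=D$, then \eqref{e.min} and \eqref{e.ab} give $\|a^{-1}hb\|\leq\|h\|-1$. If $q=wp$, then \eqref{e.ab} gives $\|a^{-1}hb\|\leq2\rho$. It remains to rule out the case where $d(p,q)<D$ and $q\neq wp$.

In that case, let $\alpha$ be a minimizing geodesic of $\tM$ from $p$ to $q$, and let $\beta$ be a shortest path in $A'$ from $q$ to $wp$. Both are non-constant geodesics of $\tM$. We show that $\alpha\cdot\beta$ has no corner at $q$.

First, $\alpha$ has points outside $A'$ arbitrarily close to $q$. Otherwise, let $q_1\neq q$ be the initial point of the maximal terminal subarc of $\alpha$ contained in $A'$. As $p\notin A'$, we have $q_1\in\partial A'$. Then $\Phi(p,q_1)\leq\Phi(p,q)$ and $d(p,q_1)<d(p,q)$, contrary to the choice of $(p,q)$.

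Suppose now that there is a corner at $q$. Fix $\ve>0$ with $2\ve<\min\{\de,\,D-d(p,q)\}$. Choose $q^-\notin A'$ on $\alpha$ and $q^+\neq q$ on $\beta$, both within arclength $\ve$ of $q$. A minimizing geodesic from $q^-$ to $q^+$ is strictly shorter than the broken path through $q$. Let $q_2$ be the first point of this geodesic that lies in $A'$. Then $q_2\in\partial A'$, and by \eqref{e.conv} the part from $q_2$ to $q^+$ lies in $A'$. Also $d(p,q_2)\leq d(p,q)+2\ve<D$. So $(p,q_2)\in\mathcal D$, and
\[
\Phi(p,q_2)\leq d(p,q^-)+d(q^-,q^+)+d_{A'}(q^+,wp)<\Phi(p,q).
\]
This contradicts minimality, so there is no corner at $q$.

The same argument, with the second expression for $\Phi$ and with $A$ in place of $A'$, shows that $(w^{-1}\beta)\cdot\alpha$ has no corner at $p$. Hence $\alpha\cdot\beta$ projects to a closed geodesic of $M$. This geodesic meets $\oU$, because $p\in\partial A$. That contradicts our assumption, and the claim is proved.

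Let $S=S_0\cup S_0^{-1}\cup\{h\in H:\|h\|\leq2\rho\}$, which is a finite set. Starting from any $h\in H$ and applying Claim \ref{c.desc} at most $\|h\|+1$ times, we reach an element of norm at most $2\rho$. So $S$ generates $H$, and
\begin{equation}\label{e.qi}
|h|_S\leq2\|h\|+3\qquad\text{for all }h\in H.
\end{equation}
Since also $\|h\|\leq|h|_S\max_{s\in S}\|s\|$, this proves (c).

\smallskip\noindent\textbf{Part 5.} We prove (d). By Part 4, $\pi_1(C_i)\cong G_{A_i}$ is finitely generated. So a large closed intrinsic ball $B_i\subset C_i$ contains $C_i\cap\oU$ and a set of loops generating $\pi_1(C_i)$. Every path in $C_i$ with endpoints in $\oU$ is then homotopic, relative to its endpoints, to a path in $B_i$. By \eqref{e.conv}, a broken geodesic loop based in $U$ meets $C$ in finitely many arcs, whose endpoints lie in $\oU$. Hence all of $\pi_1(M)$ is carried by the compact set $\oU\cup B_1\cup\dots\cup B_l$. This set lies in a compact submanifold of $M$, so $G$ is finitely generated.

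Let $g\neq1$. By the Arzel\`a--Ascoli theorem, there is a shortest loop $\ga$ among those which meet $\oU$ and represent the conjugacy class of $g$. We have $\ell(\ga)\leq c|g|_G$, where $c$ is the greatest length of fixed loops, based in $U$, which represent the generators of $G$. If $\ga$ met $U$, then all sufficiently small modifications of $\ga$ would meet $U$ too. Then $\ga$ would be locally length minimizing, and hence a closed geodesic meeting $U$. So $\ga$ lies in some $C_i$ and passes through $C_i\cap\oU$.

Use the notation of Part 4 for $A=A_i$. Lift $\ga$ to a path in $A$ which starts at a point $p\in\partial A$ with $d_A(o,p)\leq\rho$. The lift ends at $hp$, where $h\in G_A$ is conjugate to $g$. Thus $\|h\|\leq\ell(\ga)+2\rho$, and \eqref{e.qi} gives $|h|_S\leq2c|g|_G+4\rho+3$. Since $|g|_G\geq1$, this proves (d).
\end{proof}

For Theorem \ref{thm.main} we need a lemma on group actions. An isometric action of $G$ on a metric space is \emph{acylindrical} if for every $\ve>0$ there are $R$ and $N$ such that, whenever $d(p,q)\geq R$, at most $N$ elements of $G$ move both $p$ and $q$ by at most $\ve$. An element $g$ is \emph{loxodromic} if $t\mapsto g^to$ is a quasi-isometric embedding of $\Z$. An acylindrically hyperbolic group has an acylindrical action with a loxodromic element on a geodesic Gromov hyperbolic space \cite[Theorems 1.1 and 1.2]{Osin}.

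We use two standard facts about sequences in such a space \cite[Chapters 3 and 10]{CDP}. The constants in both depend only on the hyperbolicity constant and on $(\lambda,c)$.
\begin{itemize}
\item[(H1)] There are $N_0,\lambda',c'$ such that, if every $N_0$ consecutive terms of a bi-infinite sequence form a $(\lambda,c)$-quasi-geodesic, then the whole sequence is a $(\lambda',c')$-quasi-geodesic.
\item[(H2)] There is $\kappa$ with the following property. Let $z_t$ and $z_{t'}$ be terms of a bi-infinite $(\lambda,c)$-quasi-geodesic which are nearest to points $p$ and $p'$ respectively. If $|t-t'|\geq\kappa$, then every geodesic from $p$ to $p'$ passes within distance $\kappa$ of both $z_t$ and $z_{t'}$.
\end{itemize}
The way acylindricity enters below is modelled on Sisto's proof that loxodromic elements of such actions are Morse \cite{Sis}.

\begin{lem}\label{l.ah}
If $(M,U)$ satisfies $(**)$, then $G$ is not acylindrically hyperbolic.
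\end{lem}

\begin{proof}
Suppose that $G$ acts acylindrically on a geodesic hyperbolic space with base point $o$. Let $g$ be loxodromic, with limit points $\xi^+\neq\xi^-$, and let $A_0\in X$ be the member preserved by $g$. Every non-zero power of $g$ preserves $A_0$ and no other member of $X$.

By (b), there is $u\in G$ with $uA_0\neq A_0$. As $G$ is torsion-free, $u^2$ preserves the same member of $X$ as $u$, so $u^2A_0\neq A_0$ too. The points $u\xi^+$ and $u^2\xi^+$ cannot both equal $\xi^-$, since that would give $u\xi^-=u\xi^+$. So, replacing $u$ by $u^2$ if necessary, we may assume that
\begin{equation}\label{e.u}
uA_0\neq A_0\qquad\text{and}\qquad u\xi^+\neq\xi^- .
\end{equation}
We shall show that $w=g^Nu$ preserves $A_0$ for a suitable large $N$, which contradicts \eqref{e.u}. All constants below are independent of $N$.

\smallskip\noindent\textbf{Part 1.} For $t=kN+a$ with $0\leq a<N$, put $v_t=w^kg^a$. Then $v_{t+N}=wv_t$. Also $v_t=g^t$ for $0\leq t<N$, and $v_t=u^{-1}g^t$ for $-N\leq t<0$. By \eqref{e.u}, the sequence given by $u^{-1}g^to$ for $t<0$ and by $g^to$ for $t\geq0$ is a quasi-geodesic. Any $N$ consecutive terms of $(v_to)$ form a translate of a piece of it. By (H1), for all large $N$ the sequence $(v_to)_{t\in\Z}$ is a quasi-geodesic with uniform constants. Let $\kappa$ be given by (H2) for these constants.

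By (d), we can write $w=ys_1\cdots s_my^{-1}$, where $y\in G$, the $s_j$ belong to the fixed symmetric generating set of one group $G_{A_i}$, and $1\leq m\leq K_1N$ for a constant $K_1$. Put $y_j=ys_1\cdots s_j$ for $0\leq j\leq m$, and extend to all $j\in\Z$ by $y_{j+m}=wy_j$. Each $y_j^{-1}y_{j+1}$ is a generator of $G_{A_i}$. So
\begin{equation}\label{e.same}
A:=y_jA_i\ \text{ does not depend on }j,\qquad\text{and}\qquad wA=A.
\end{equation}

Choose $t(j)$ so that $v_{t(j)}o$ is a term nearest to $y_jo$ and $t(j+m)=t(j)+N$. The distances $d(y_jo,y_{j+1}o)$ are uniformly bounded. So by (H2), $|t(j+1)-t(j)|\leq c_1$ for a constant $c_1$. For $a\in\Z$, let $j(a)$ be the least $j$ with $t(j)\geq a$. Then $j(a)$ is non-decreasing in $a$, and for a constant $c_2$ we have
\begin{equation}\label{e.first}
j(a+N)=j(a)+m,\qquad a\leq t(j(a))<a+c_1,\qquad d(v_{t(j(a))}o,v_ao)\leq c_2 .
\end{equation}

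\smallskip\noindent\textbf{Part 2.} Put $\ve=2(\kappa+c_2+1)$. By acylindricity, we can fix an integer $b\geq\kappa+c_1$ such that only finitely many elements of $G$ move both $o$ and $g^bo$ by at most $\ve$. Put $T=2K_1b$. For each $s\in G$ of word length at most $T$ in one of $G_{A_1},\dots,G_{A_l}$, fix a geodesic from $o$ to $so$. Let $E$ be a finite $1$-net in the union of these finitely many geodesics, and let
\[
Z=\{f\in G:\ d(fe,o)\leq\ve/2\ \text{ and }\ d(fe',g^bo)\leq\ve/2\ \text{ for some }e,e'\in E\}.
\]
If $f$ and $f'$ satisfy these inequalities with the same $e,e'$, then $f'f^{-1}$ moves both $o$ and $g^bo$ by at most $\ve$. So $Z$ is a finite set, and it does not depend on $N$.

Take $N=\nu b$ with $\nu$ large, and consider the $\nu-1$ values $a\in\{0,b,\dots,(\nu-2)b\}$. By \eqref{e.first}, the non-negative numbers $j(a+b)-j(a)$ have sum at most $m\leq T\nu/2$. Hence at least $\nu/2-1$ of these values satisfy $j(a+b)-j(a)\leq T$. Call such values \emph{good}.

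Let $a$ be good. The $y_{j(a)}$-translate of one of our fixed geodesics joins $y_{j(a)}o$ to $y_{j(a+b)}o$, and $t(j(a+b))-t(j(a))\geq b-c_1\geq\kappa$. By (H2) and \eqref{e.first}, this geodesic passes within distance $\kappa+c_2$ of both $v_ao=g^ao$ and $v_{a+b}o=g^{a+b}o$. Therefore $g^{-a}y_{j(a)}\in Z$.

If $\nu/2-1>|Z|$, there are two good values $a\neq a'$ with $g^{-a}y_{j(a)}=g^{-a'}y_{j(a')}$. Applying both sides to $A_i$ and using \eqref{e.same}, we get $g^{-a}A=g^{-a'}A$. So $A=A_0$, and $w$ preserves $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose that no closed geodesic meets $\oU$. By Theorem \ref{thm}, condition $(**)$ holds. We show that none of the six cases can occur.

Case (ii) contradicts (a). Case (iii) is impossible, because $G$ is torsion-free by (a), infinite by (c) and finitely generated by (d). Case (v) is excluded by Lemma \ref{l.ah}.

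In case (iv), let $G_0\neq\{1\}$ be normal in $G$, and let $z\neq1$ commute with $G_0$. Let $A$ be the unique member of $X$ preserved by $z$. Then $G_0$ preserves $A$, and by (b) it preserves no other member of $X$. Since $G_0$ is normal, $G$ preserves $A$. This contradicts (b).

In case (vi), let $C_i$ be a cusp and put $A=A_i$. The fundamental group of the graph in Definition \ref{d.core} has finitely many generators, each of which runs through every edge at most twice. Their images form a generating set $S$ of $G_A$. Lifting the homotopies in the definition, we find for each $\ve>0$ a point $p_\ve\in A$ with $d_A(p_\ve,sp_\ve)\leq\ve$ for all $s\in S$. Fix $o\in A$. Then
\[
d_A(o,ho)\leq\ve|h|_S+2d_A(o,p_\ve)\qquad\text{for all }h\in G_A.
\]
By (c), $|h|_S\leq K'(d_A(o,ho)+1)$ for some constant $K'$. Taking $\ve=1/(2K')$, we find that $|h|_S$ is bounded on $G_A$. So $G_A$ is finite, contrary to (c).

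It remains to treat case (i). The preimage of $U$ in a finite cover of $M$ is a core, and closed geodesics of the cover project to closed geodesics of $M$. So we may assume that $M$ is orientable. If $n=2$, then $G$ is a non-trivial free group. It is either infinite cyclic or acylindrically hyperbolic, and cases (iv) and (v) have been excluded.

Let $n=3$. Since $G$ is finitely generated, Scott's theorem \cite{Sco} shows that $G$ is the fundamental group of a compact three-dimensional submanifold of $M$. Minasyan and Osin \cite[Theorem 2.8]{MO} proved that the fundamental group of a compact orientable $3$-manifold is acylindrically hyperbolic, or has an infinite cyclic normal subgroup, or is virtually polycyclic. The first alternative is case (v), and the second falls under case (iv). In the third, the infinite group $G$ has a non-trivial polycyclic normal subgroup of finite index. The last non-trivial term of the derived series of this subgroup is Abelian and normal in $G$, so we are again in case (iv). This completes the proof.
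\end{proof}

\end{document}
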